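\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Uniform Correlation Decay by Comparison]{Gaussian Sample Covariance Matrices with Uniform Correlation Decay: A Proof by Rank-One Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fleermann and Heiny proved the Marchenko--Pastur law for Gaussian data matrices whose correlations are bounded by $n^{-1+o(1)}$ but otherwise arbitrary. They also showed that the operator norm converges to the edge of the support when the bound is $Cn^{-\delta}$ with $\delta>1$. We give short proofs of both results, and of their sharpness, without counting paths. By Wick's formula, the mean square error of a spectral moment is largest when every covariance is raised by the largest permitted amount. This extremal ensemble is a rank-one perturbation of an i.i.d.\ matrix, so interlacing and the triangle inequality finish the proof. We also correct the limit law of the operator norm in the critical equicovariant example.
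\end{abstract}
\keywords{Marchenko--Pastur law, correlated Gaussian entries, Gaussian comparison, operator norm}
\subjclass[2020]{60B20, 60E15}
\maketitle

\section{Introduction}

Much of high-dimensional statistics rests on the spectrum of the sample covariance matrix. When the data have independent and identically distributed (i.i.d.)\ entries, and dimension and sample size grow at the same rate, this spectrum follows the Marchenko--Pastur law \cite{MP}. It is natural to ask how much dependence the law tolerates.

Most answers prescribe a structure for the dependence, such as independent columns \cite{BVZ} or a separable covariance \cite{PS}. Fleermann and Heiny \cite{FH} instead take jointly Gaussian entries and bound only the size of the correlations. They prove the Marchenko--Pastur law by sorting Eulerian bipartite graphs according to their edge multiplicities, with separate case analyses for the mean and the variance. For the operator norm they extend the path estimates of Geman \cite{Geman} to paths with single edges.

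The symmetric analogues have also been treated combinatorially. The semicircle law is proved in \cite{CFK}, and Banerjee, Mukherjee and Pal \cite{BMP} locate the largest eigenvalue by a F\"uredi--Koml\'os encoding. For correlations of order $n^{-\delta}$ with $\delta>1$, the upper bound on the norm can alternatively be deduced from the much deeper free probability inequalities of \cite{BBvH}. These need the covariance matrix of the entries to have norm $o(n)$, which can fail under the hypothesis of the Marchenko--Pastur theorem of \cite{FH}.

This paper replaces the combinatorics by one comparison, Lemma~\ref{lem:comparison}. A data matrix with correlations at most $\rho$ is compared with
\[
G+\sqrt{\rho}\,ZJ,
\]
where $G$ has i.i.d.\ standard normal entries, $Z$ is an independent standard normal variable, and $J$ is the matrix of ones. The same lemma controls the mean, the variance and the operator norm. Beyond Wick's formula and interlacing, the proofs of convergence use only three textbook facts about $G$.

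The ingredients have precedents. Wick's formula is the starting point of \cite{FH,BMP}, and its monotonicity in the covariances is a folklore polynomial counterpart of Slepian's lemma. Bandeira and van Handel \cite{BvH} bound the norm of a matrix with independent entries by comparing its trace moments with those of a simpler Gaussian matrix. Rank-one models of the above kind serve as counterexamples in \cite{FH,BMP}. What we add, and have not seen elsewhere, is that this counterexample is the worst case, so that it also proves the positive results.

Section~\ref{sec:setup} states the three theorems of \cite{FH}, with one correction. Theorem~\ref{thm:MP} is proved in Section~\ref{sec:moments}, and Theorems~\ref{thm:norm} and~\ref{thm:equi} in Section~\ref{sec:norm}.

\section{Setup and Results}\label{sec:setup}

Let $X_n$ be a real $p\times n$ random matrix, where $p=p(n)$, and put $V_n=n^{-1}X_nX_n^T$. Single Greek letters $\alpha,\beta$ denote positions in a $p\times n$ matrix, and $\norm{\cdot}$ is the operator norm. We consider the following assumptions.
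\begin{enumerate}
\item[(A1)] The entries of $X_n$ are jointly Gaussian, with mean $0$ and variance $1$.
\item[(A2)] There are numbers $a_n\ge0$, with $a_n=o(n^\epsilon)$ for every $\epsilon>0$, such that
\begin{equation}\label{eq:decay}
|\E X_n(\alpha)X_n(\beta)|\le a_n/n\qquad\text{for all }\alpha\ne\beta.
\end{equation}
\item[(A3)] $p/n\to y\in(0,\infty)$.
\end{enumerate}
Nothing is assumed about the joint law of the matrices for different $n$.

Let $\mu_n$ be the empirical spectral distribution of $V_n$, and write $\ip{\nu}{x^k}$ for the $k$-th moment of a measure $\nu$. With $y_\pm=(1\pm\sqrt y)^2$, the Marchenko--Pastur distribution is
\[
\mu^y(dx)=\frac{\sqrt{(y_+-x)(x-y_-)}}{2\pi xy}\,\one_{(y_-,y_+)}(x)\,dx+\Big(1-\frac1y\Big)_+\delta_0(dx).
\]

\begin{theorem}\label{thm:MP}\leavevmode
\begin{enumerate}[i)]
\item Under (A1), (A2) and (A3), almost surely $\ip{\mu_n}{x^k}\to\ip{\mu^y}{x^k}$ for all $k\in\N$. Hence $\mu_n\to\mu^y$ weakly almost surely.
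\item Suppose that $a_n=o(n^\epsilon)$ fails for some $\epsilon>0$. Then there is an ensemble satisfying (A1), (A3) and \eqref{eq:decay} such that, along one subsequence, $\ip{\mu_n}{x^k}\to\infty$ almost surely and in expectation for all sufficiently large $k$.
\end{enumerate}
\end{theorem}

The operator norm is more sensitive to correlations than the moments are.

\begin{theorem}\label{thm:norm}
Fix $C,\delta>0$ and consider ensembles satisfying (A1), (A3) and
\begin{equation}\tag{A2$'$}
|\E X_n(\alpha)X_n(\beta)|\le Cn^{-\delta}\qquad\text{for all }\alpha\ne\beta.
\end{equation}
\begin{enumerate}[i)]
\item If $\delta>1$, every such ensemble has $\norm{V_n}\to y_+$ almost surely.
\item If $\delta<1$, some such ensemble has $\norm{V_n}\to\infty$ almost surely.
\item If $\delta=1$, then for some such ensemble $\norm{V_n}$ has a non-degenerate almost sure limit.
\end{enumerate}
\end{theorem}

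Following \cite{FH}, we call an ensemble \emph{equicovariant with sequence} $(\rho_n)_n$ if $\E X_n(\alpha)X_n(\beta)=\rho_n$ for all $\alpha\ne\beta$. These ensembles supply the examples.

\begin{theorem}\label{thm:equi}
Let $(X_n)_n$ satisfy (A1) and (A3) and be equicovariant with sequence $n^{-\delta}$, where $\delta>0$. Let $Z$ be standard normal.
\begin{enumerate}[i)]
\item If $\delta>1$, then $\norm{V_n}\to y_+$ almost surely.
\item If $\delta<1$, then $n^{\delta-1}\norm{V_n}\to yZ^2$ in distribution.
\item If $\delta=1$, then in distribution
\[
\norm{V_n}\longrightarrow y_+\one_{\{Z^2\le y^{-1/2}\}}+(1+Z^2)\Big(y+\frac1{Z^2}\Big)\one_{\{Z^2>y^{-1/2}\}}.
\]
\end{enumerate}
For a suitable realization of the ensemble, the limits in ii) and iii) are almost sure.
\end{theorem}

Part iii) differs from the formula in the arXiv version of \cite{FH}, in which $Z^2$ must be replaced by $1+Z^2$. Remark~\ref{rem:correction} explains why.

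\section{Proof of Theorem~\ref{thm:MP}: Analysis of Moments}\label{sec:moments}

We first compare $X_n$ with the extremal ensemble, and then compare the extremal ensemble with an i.i.d.\ matrix.

\subsection{Gaussian preparations}
For a $p\times n$ matrix $M$ with singular values $s_1(M)\ge\dots\ge s_p(M)$, padded with zeros if $p>n$, put
\[
f_k(M)=\frac1{pn^k}\tr (MM^T)^k=\frac1{pn^k}\sum_{i=1}^p s_i(M)^{2k}.
\]
Then $\ip{\mu_n}{x^k}=f_k(X_n)$, and $f_k$ is a polynomial in the entries of $M$ \emph{with nonnegative coefficients}.

Let $G=G_n$ be a $p\times n$ matrix with i.i.d.\ standard normal entries. We use three classical facts about it.
\begin{enumerate}
\item[(G1)] Under (A3), $\E f_k(G)\to\ip{\mu^y}{x^k}$ for every $k$. This is the moment form of the i.i.d.\ Marchenko--Pastur theorem; see \cite[Chapter~3]{BS}.
\item[(G2)] $\Prob(\norm G>\sqrt n+\sqrt p+t)\le e^{-t^2/2}$ for $t\ge0$; see \cite[Theorem~II.13]{DS}.
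\item[(G3)] $\Var f(G)\le\E|\nabla f(G)|^2$ for every polynomial $f$, where $|\cdot|$ is the Euclidean norm. This is the Gaussian Poincar\'e inequality; see \cite{Ledoux}.
\end{enumerate}

Let $Z$ be standard normal and independent of $(G_n)_n$, and let $J$ be the $p\times n$ matrix of ones. Given $\rho\ge0$, define
\[
Y=G+\sqrt\rho\,ZJ,\qquad R=\frac{\norm G}{\sqrt n}+\sqrt{\rho p}\,|Z|.
\]
Since $\norm J=\sqrt{pn}$, both $\norm G$ and $\norm Y$ are at most $\sqrt n\,R$.

\begin{lemma}\label{lem:comparison}
Let $X$ be a $p\times n$ matrix satisfying (A1), with $|\E X(\alpha)X(\beta)|\le\rho$ for $\alpha\ne\beta$. Let $f$ be a polynomial with nonnegative coefficients, and put $m=\E f(G)$. Then
\[
\E f(X)\le\E f(Y)\qquad\text{and}\qquad \E(f(X)-m)^2\le\E(f(Y)-m)^2.
\]
\end{lemma}

\begin{proof}
Let $W$ be any centered Gaussian $p\times n$ matrix, and write the covariance matrix of its entries as $I+\Delta$. By Wick's formula \cite{Isserlis}, the expectation of a monomial in $W$ is the sum, over all pairings of its factors, of the product of the covariances of the pairs. Consequently, the covariance of two monomials is the same sum for their product, restricted to those pairings in which some pair joins the two monomials.

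Thus $\E f(W)$ and $\Var f(W)$ are polynomials with nonnegative coefficients in the entries of $I+\Delta$. Multiplying out, they are also such polynomials in the entries of $\Delta$. The constant term of $\E f(W)$ is its value at $\Delta=0$, which is $m$. Hence both
\[
\E f(W)-m\qquad\text{and}\qquad \E(f(W)-m)^2=\Var f(W)+(\E f(W)-m)^2
\]
are polynomials in $\Delta$ with nonnegative coefficients.

On the cube $\max_{\alpha,\beta}|\Delta(\alpha,\beta)|\le\rho$, such a polynomial is largest at the corner where all entries equal $\rho$. For $W=X$ the matrix $\Delta$ lies in this cube, and for $W=Y$ it is that corner.
\end{proof}

\begin{lemma}\label{lem:R}
For every $k\in\N$,
\[
(\E R^{2k})^{1/2k}\le 1+\sqrt{p/n}+\sqrt{2k/n}+\sqrt{2k\rho p}.
\]
\end{lemma}

\begin{proof}
By (G2), the variable $T=(\norm G-\sqrt n-\sqrt p)_+$ satisfies
\[
\E T^{2k}\le\int_0^\infty 2k\,t^{2k-1}e^{-t^2/2}\,dt=2^kk!\le(2k)^k.
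\]
Also $\E Z^{2k}=(2k-1)!!\le(2k)^k$. Now apply Minkowski's inequality to the bound $R\le1+\sqrt{p/n}+T/\sqrt n+\sqrt{\rho p}\,|Z|$.
\end{proof}

\subsection{Convergence of moments}
We prove part i). Fix $k$, take $\rho=a_n/n$, and put $m_n=\E f_k(G)$.

The matrix $Y-G$ has rank at most one, so the singular values interlace: $s_{i+1}(Y)\le s_i(G)$ and $s_{i+1}(G)\le s_i(Y)$. Summing the $2k$-th powers over $i$ gives
\[
|f_k(Y)-f_k(G)|\le\frac{\max(\norm Y,\norm G)^{2k}}{pn^k}\le\frac{R^{2k}}p.
\]
Next, $\nabla f_k(G)=\frac{2k}{pn^k}(GG^T)^{k-1}G$, so (G3) gives
\[
\Var f_k(G)\le\frac{4k^2}{p^2n^{2k}}\,\E\tr(GG^T)^{2k-1}\le\frac{4k^2}{pn}\,\E R^{4k-2}.
\]
Combining these two bounds with Lemmas~\ref{lem:comparison} and~\ref{lem:R}, we obtain
\begin{align*}
\E(f_k(X_n)-m_n)^2&\le\E(f_k(Y)-m_n)^2\\
&\le\frac{2\,\E R^{4k}}{p^2}+\frac{8k^2\,\E R^{4k-2}}{pn}=O\Big(\frac{(1+a_n)^{2k}}{n^2}\Big).
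\end{align*}
By (A2) the right-hand side is summable in $n$, so $f_k(X_n)-m_n\to0$ almost surely. By (G1), $m_n\to\ip{\mu^y}{x^k}$. Finally, $\mu^y$ has compact support, so convergence of all moments implies weak convergence. \qed

\subsection{Divergence of moments}
We prove part ii). For $\rho_n\in[0,1]$, the ensemble
\begin{equation}\label{eq:equi}
X_n=\sqrt{1-\rho_n}\,G_n+\sqrt{\rho_n}\,ZJ
\end{equation}
from \cite{FH} satisfies (A1) and is equicovariant with sequence $(\rho_n)_n$. By the triangle inequality,
\[
\Big|\norm{V_n}^{1/2}-\sqrt{\rho_np}\,|Z|\Big|\le\norm{G_n}/\sqrt n.
\]
The right-hand side is almost surely bounded, by (G2) and the Borel--Cantelli lemma. Therefore
\begin{equation}\label{eq:large}
\frac{\norm{V_n}}{n\rho_n}\to yZ^2\quad\text{almost surely, along any subsequence on which }n\rho_n\to\infty.
\end{equation}

Under the hypothesis of ii), after decreasing $\epsilon$, we have $\epsilon<1$ and $a_n\ge n^\epsilon$ for all $n$ in an infinite set $S$. Take $\rho_n=n^{\epsilon-1}$ for $n\in S$ and $\rho_n=0$ otherwise, so that \eqref{eq:decay} holds. For every $k>1/\epsilon$, almost surely along $S$,
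\[
\ip{\mu_n}{x^k}\ge\norm{V_n}^k/p\sim y^{k-1}Z^{2k}n^{k\epsilon-1}\to\infty.
\]
By Fatou's lemma the expectations diverge as well. \qed

\section{Proof of Theorems~\ref{thm:norm} and~\ref{thm:equi}: Analysis of the Largest Eigenvalue}\label{sec:norm}

The convergence statement follows from the two lemmas above, now with $k$ of order $\log n$ as in \cite{Geman}. The remaining statements concern the explicit ensemble \eqref{eq:equi}.

\subsection{Convergence of the operator norm}
We prove Theorem~\ref{thm:norm}~i), which contains Theorem~\ref{thm:equi}~i). Since (A2) holds with $a_n=Cn^{1-\delta}$, Theorem~\ref{thm:MP} gives $\liminf\norm{V_n}\ge y_+$ almost surely.

For the upper bound, fix $z>y_+$ and $q\in(y_+/z,1)$. Take $\rho=Cn^{-\delta}$ and $k=\lceil3\log n/\log(1/q)\rceil$. Then $k/n\to0$ and $k\rho p\to0$, so the bound in Lemma~\ref{lem:R} tends to $1+\sqrt y$. Hence $\E R^{2k}\le(qz)^k$ for large $n$. Markov's inequality and Lemma~\ref{lem:comparison} now give
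\[
\Prob(\norm{V_n}>z)\le\frac{p\,\E f_k(X_n)}{z^k}\le\frac{p\,\E f_k(Y)}{z^k}\le\frac{p\,\E R^{2k}}{z^k}\le pq^k\le\frac p{n^3}.
\]
This is summable, so $\limsup\norm{V_n}\le z$ almost surely. Let $z\downarrow y_+$ along a sequence. \qed

\begin{remark}
The same proof works whenever \eqref{eq:decay} holds with $a_n\log n\to0$.
\end{remark}

\subsection{The equicovariant ensemble}
The critical case requires the norm of a rank-one perturbation of $G$. The following formula is known; see Benaych-Georges and Nadakuditi \cite[Section~3.1]{BGN}. For completeness we include the standard argument in Subsection~\ref{sec:spike}.

\begin{lemma}\label{lem:spike}
Assume (A3). Let $\theta\in\R$, and let $u=u_n\in\R^p$ and $v=v_n\in\R^n$ be deterministic unit vectors. Then almost surely
\[
\norm{n^{-1/2}G+\theta uv^T}^2\to L(\theta):=
\begin{cases}
y_+&\text{if }\theta^2\le\sqrt y,\\
(1+\theta^2)(1+y/\theta^2)&\text{if }\theta^2>\sqrt y.
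\end{cases}
\]
\end{lemma}

Consider \eqref{eq:equi} with $\rho_n=cn^{-\delta}$, where $0<c\le1$. If $\delta<1$, then \eqref{eq:large} says that $n^{\delta-1}\norm{V_n}\to cyZ^2$ almost surely.

If $\delta=1$, write $J=\sqrt{pn}\,uv^T$, where $u$ and $v$ are the unit vectors with equal positive coordinates. Since $\rho_n\to0$ and $\rho_np\to cy$, the matrix $n^{-1/2}X_n$ differs from $n^{-1/2}G_n+\sqrt{cy}\,Zuv^T$ by a matrix whose norm tends to zero almost surely. Applying Lemma~\ref{lem:spike} conditionally on $Z$, we get
\[
\norm{V_n}\to L(\sqrt{cy}\,Z)\qquad\text{almost surely}.
\]
This limit is non-degenerate, since it equals $y_+$ with probability strictly between $0$ and $1$.

The choice $c=\min(C,1)$ proves parts ii) and iii) of Theorem~\ref{thm:norm}. The choice $c=1$ proves parts ii) and iii) of Theorem~\ref{thm:equi}, with almost sure convergence, for the realization \eqref{eq:equi}. In any other realization each $X_n$ has the same law, so the convergence holds in distribution. \qed

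\begin{remark}\label{rem:correction}
In the arXiv version of \cite{FH}, the limit in Theorem~\ref{thm:equi}~iii) is given as $Z^2(y+1/(Z^2-1))$ if $Z^2>1+y^{-1/2}$, and as $y_+$ otherwise. The proof there discards the cross terms in $X_nX_n^T$ after identifying the norm of the rank-one matrix $GJ^T$ with the modulus of its nonzero eigenvalue. But this matrix is not symmetric, and in fact $n^{-3/2}\norm{GJ^T}\to y$.

The discrepancy is visible without Lemma~\ref{lem:spike}. For \eqref{eq:equi} with $\rho_n=1/n$, and with $v$ as above,
\[
\norm{V_n}\ge|X_nv|^2/n\to y(1+Z^2).
\]
When $y=2$ and $Z^2>2$, this already exceeds $Z^2(y+1/(Z^2-1))$. The statement of Theorem~\ref{thm:norm} is not affected.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:spike}}\label{sec:spike}
For $M=n^{-1/2}G+\theta uv^T$ we have
\[
M^TM=W+ww^T,\qquad W=n^{-1}G^T(I-uu^T)G,\qquad w=n^{-1/2}G^Tu+\theta v.
\]
Here $W$ and $w$ are independent. Gaussian and chi-square tail bounds give $|w|^2\to1+\theta^2$ almost surely.

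The matrix $W$ has the form $n^{-1}H^TH$, where $H$ is $(p-1)\times n$ with i.i.d.\ standard normal entries. By part i) of Theorems~\ref{thm:MP} and~\ref{thm:norm}, almost surely $\norm W\to y_+$ and the spectral distribution of $W$ tends to $\nu=y\mu^y+(1-y)\delta_0$. On $(y_+,\infty)$ the Stieltjes transform $g(z)=\int(z-x)^{-1}\nu(dx)$ decreases strictly from $1/(1+\sqrt y)$ to $0$. It solves the Marchenko--Pastur equation \cite{MP,BS}
\begin{equation}\label{eq:stieltjes}
z=\frac1{g(z)}+\frac y{1-g(z)}.
\end{equation}

Fix $z>y_+$. As soon as $\norm W<z$, we have
\begin{equation}\label{eq:criterion}
\norm M^2<z\quad\Longleftrightarrow\quad w^T(z-W)^{-1}w<1.
\end{equation}
Condition on $w$ and on the eigenvalues $\lambda_i$ of $W$. By orthogonal invariance of $W$, the quadratic form in \eqref{eq:criterion} has the law of $|w|^2\sum_i\xi_i^2/(z-\lambda_i)$, where $\xi$ is uniform on the unit sphere of $\R^n$.

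The sum has mean $n^{-1}\sum_i(z-\lambda_i)^{-1}$, which tends to $g(z)$. On the event $\norm W\le(z+y_+)/2$, it is a Lipschitz function of $\xi$ with constant at most $4/(z-y_+)$. By concentration on the sphere \cite{Ledoux}, it then deviates from its mean by more than $t$ with probability at most $2e^{-\kappa nt^2}$, where $\kappa=\kappa(z,y)>0$. The Borel--Cantelli lemma yields
\[
w^T(z-W)^{-1}w\to(1+\theta^2)g(z)\qquad\text{almost surely}.
\]

If $\theta^2\le\sqrt y$, this limit is below $1$ for every $z>y_+$. Otherwise it crosses $1$ exactly once, and by \eqref{eq:stieltjes} it does so at $z=L(\theta)$. Applying \eqref{eq:criterion} to all rational $z>y_+$, and using $\norm M^2\ge\norm W\to y_+$, we conclude that $\norm M^2\to L(\theta)$ almost surely. \qed

\end{document}
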